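\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Stable travelling waves of every period at fixed coupling in Coupled Map Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse of a generalized circulant matrix gives the travelling waves of a weakly Coupled Map Lattice (CML) to first order, in a range of couplings that depends on the period. For superstable cycles that linger near a saddle-node, we obtain the waves to all orders and prove that the series converge in a disc independent of the period. For finite-range coupling, the sign of an explicit trigonometric polynomial gives criteria for their stability and instability. Mean-field coupling destabilizes them at large period. As a consequence, at every sufficiently small fixed coupling, the diffusive logistic lattice has exponentially stable travelling waves of all periods, each on its own interval of the map parameter.
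\end{abstract}

\section{Introduction}

The best understood chaotic systems are the one-dimensional recurrences $x_{n+1}=f_c(x_n)$. In the quadratic family $f_c(x)=x^2+c$, which is the logistic family in another coordinate, attracting cycles of every period occur, each in a window of the parameter $c$. One would like to know how much of this structure survives when many such elements interact.

Coupled Map Lattices \cite{Kaneko} are the standard setting for this question. We consider the mean-field lattice
\begin{equation}
X_i(n+1)=(1-\eps)f_c(X_i(n))+\frac{\eps}{p}\sum_{l=1}^{p}f_c(X_l(n)),\qquad i=1,\dots,p,
\label{mf}
\end{equation}
and the finite-range lattices
\begin{equation}
X_i(n+1)=f_c(X_i(n))+\eps\sum_{r\in R}a_r\big[f_c(X_{i+r}(n))-f_c(X_i(n))\big],\qquad i\in\Z^D,
\label{fr}
\end{equation}
where $R\subset\Z^D\setminus\{0\}$ is finite and the $a_r$ are real and nonzero. Nearest-neighbour diffusion is the case $D=1$, $a_{\pm1}=1/2$.

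Travelling waves are often seen in simulations of CML \cite{KanekoTW}. Sotelo Herrera and San Mart\'{\i}n \cite{SS1,SS2,SS3} computed, to first order in $\eps$, the wave that comes from a $p$-cycle with multiplier different from $1$. In \cite{SS2} they show that, whatever the coupling, this amounts to inverting one generalized circulant matrix $B$, and they give its inverse. Cycles at or near a saddle-node were treated perturbatively in \cite{SS4,SSP}.

In these works the cycle is chosen first and the coupling is then made small. Continuation from the uncoupled limit \cite{MS} has the same limitation: it is uniform in the number of sites, but it depends on the hyperbolicity of the orbit. For expanding maps it is also uniform in the period \cite{AF}, but then the orbits are unstable. Exact reductions to a one-dimensional map are known for mean-field coupling \cite{SK} and for one-way coupling \cite{WK}, and they do not apply to two-sided diffusion. We know of no result that gives stable travelling waves of all periods in the diffusive logistic lattice at one value of $\eps$.

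Our aim is to obtain results that are uniform in the period. We work with cycles that spend most of their time in the laminar phase of type-I intermittency \cite{PM}. For them $\|B^{-1}\|$ grows like $p^3$. Even so, if $c$ is expanded together with the wave, the full series converges in a disc independent of $p$ (Theorem 1). We then study the stability of its sum (Theorem 2), and apply both results to the logistic lattice (Theorem 3).

\section{Theoretical results}

Fix $s\in\Z^D$. A travelling wave of period $p$ is a solution
\[
X_i(n)=x_{n+s\cdot i},\qquad x_{m+p}=x_m .
\]
The waves of \cite{SS2} have $D=1$ and $s=1$, and we always take $s=1$ in (\ref{mf}). Put $j_r=s\cdot r$ and $J=\max|j_r|$, with $J=0$ for (\ref{mf}). The profile must satisfy
\begin{equation}
x_{m+1}=f_c(x_m)+\eps\,(Lf_c(x))_m .
\label{profile}
\end{equation}
Here $(Lu)_m=\langle u\rangle-u_m$ for (\ref{mf}), where $\langle u\rangle$ is the average over a period, and $(Lu)_m=\sum_ra_r(u_{m+j_r}-u_m)$ for (\ref{fr}).

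Let $f_c(x)$ be real analytic in $x\in\mathbb R$ and in $c$, with $f_c'(0)=0$ for all $c$. Let $y_0=0,y_1,\dots,y_{p-1}$ be a cycle of $f=f_{c_p}$ that contains no other critical point. We keep $x_0=0$ and let the parameter move:
\begin{equation}
x_m=y_m+\sum_{n\ge1}A_m^{(n)}\eps^n\quad(1\le m\le p-1),\qquad c=c_p+\sum_{n\ge1}\gamma^{(n)}\eps^n .
\label{series}
\end{equation}
Let $b_m=\partial_cf(y_m)$. Omitting the superscript, the terms of order $n$ in (\ref{profile}) give
\begin{equation}
\begin{pmatrix}
-b_0&1&0&\cdots&0\\
-b_1&-f'(y_1)&1&\cdots&0\\
\vdots&&\ddots&\ddots&\vdots\\
-b_{p-2}&0&\cdots&-f'(y_{p-2})&1\\
-b_{p-1}&0&\cdots&0&-f'(y_{p-1})
\end{pmatrix}
\begin{pmatrix}\gamma\\A_1\\\vdots\\A_{p-2}\\A_{p-1}\end{pmatrix}
=\begin{pmatrix}h_0\\h_1\\\vdots\\h_{p-2}\\h_{p-1}\end{pmatrix},
\label{matrix}
\end{equation}
where $h$ is the coefficient of $\eps^n$ in $(I+\eps L)f_c(x)$ when (\ref{series}) is truncated at order $n-1$. This is the matrix of \cite{SS2}, $(BA)_m=A_{m+1}-f'(y_m)A_m$, with one column replaced. Define
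\[
P_m=\prod_{l=1}^{m-1}f'(y_l)\quad(1\le m\le p),\qquad T=\sum_{l=0}^{p-1}\frac{b_l}{P_{l+1}} .
\]
When row $l$ is divided by $P_{l+1}$, the system telescopes. If $T\ne0$, its unique solution is
\begin{equation}
\gamma=-\frac1T\sum_{l=0}^{p-1}\frac{h_l}{P_{l+1}},\qquad
A_m=P_m\sum_{l=0}^{m-1}\frac{h_l+b_l\gamma}{P_{l+1}}=-P_m\sum_{l=m}^{p-1}\frac{h_l+b_l\gamma}{P_{l+1}} .
\label{inverse}
\end{equation}
This determines every coefficient of (\ref{series}).

The cycles to which we apply (\ref{inverse}) accumulate at a parameter $c_*$ with the following two properties. Both will be verified for the quadratic family.
\begin{enumerate}
\item[(H1)] The map $f_{c_*}$ has a $q$-cycle $(\bar y_m)_{m\in\Z}$, and $G(x,c)=f_c^q(x)$ satisfies $G_x=1$, $G_{xx}\neq0$, $G_c\ne0$ at $(\bar y_0,c_*)$.
\item[(H2)] It has a two-sided orbit $(\hat y_m)_{m\in\Z}$, disjoint from the cycle, with $\hat y_0=0$ and $f_{c_*}'(\hat y_m)\ne0$ for $m\ne0$. For some integer $p_*$, we have $\hat y_m-\bar y_m\to0$ and $\hat y_{-m}-\bar y_{p_*-m}\to0$ as $m\to+\infty$.
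\end{enumerate}
Until Theorem 3 we assume (H1) and (H2), and $p$ is a large integer with $p\equiv p_*\pmod q$. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the family, the orbits in (H1) and (H2), the $a_r$ and $s$. In particular, they never depend on $p$ or $\eps$. We use the weights
\[
w_m=\frac1{1+\min(m,p-m)},\qquad 0\le m\le p,
\]
which satisfy $\sum w_m\lesssim\log p$ and $\sum w_m^2\lesssim1$. The first lemma is a precise form of the usual laminar-phase estimates.

\paragraph*{Lemma 1}
{\itshape There are a parameter $c_p$ and a cycle $y_0=0,y_1,\dots,y_{p-1}$ of $f_{c_p}$ such that:
\begin{enumerate}
\item[a)] $|c_p-c_*|\lesssim p^{-2}$, and $|y_m-\bar y_m|\lesssim w_m$, $|f'(y_m)|\asymp1$ for $1\le m\le p-1$;
\item[b)] $|y_{m+q}-y_m|\asymp w_m^2$ for $m_0\le m\le p-m_0$, with $m_0>q$ independent of $p$;
\item[c)] $|P_m|\asymp w_m^2$ for $1\le m\le p$, and $|T|\asymp p^3$.
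\end{enumerate}}

\paragraph*{Proof}
For a suitable choice of signs in $\xi=\pm(x-\bar y_0)$ and $\delta=\pm(c-c_*)$,
\[
G(\xi)=\xi+\alpha_1\xi^2+\alpha_2\delta+O(|\xi|^3+|\xi\delta|+\delta^2),\qquad\alpha_1,\alpha_2>0 .
\]
Fix a small $\rho$. For $|\xi|\le2\rho$ and $0\le\delta\le\rho^2$ we have $G(\xi)-\xi\asymp\xi^2+\delta$, $G_\xi\asymp1$ and $G_\delta\asymp1$.

Fix large integers $n_0$ and $n_1\equiv p_*\pmod q$. At $\delta=0$ the map $G$ moves points to the right. By (H2), the coordinates $\xi^-$ of $\hat y_{qn_0}$ and $\xi^+$ of $\hat y_{-n_1}$ therefore satisfy $-\rho<\xi^-<0<\xi^+<\rho$. Continue them to a small interval $0\le\delta\le\delta_1$, the first as $f_c^{qn_0}(0)$ and the second as a simple zero of $f_c^{n_1}$.

The orbit of $\xi^-$ stays negative when $\delta=0$, and it passes $\xi^+$ when $\delta=\delta_1$. Given a large $N$, take the least $\delta$ for which $G^n(\xi^-)\ge\xi^+$ for some $n\le N$. A strict inequality would contradict minimality, and equality at $n<N$ would give a strict inequality at $n+1$. Hence $G^N(\xi^-)=\xi^+$, and $0$ has period $p=q(n_0+N)+n_1$.

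Let $\xi_n=G^n(\xi^-)$ and $\omega_n=(\xi_n^2+\delta)^{1/2}$. The interval $[\xi_n,\xi_{n+1}]$ has length $\asymp\omega_n^2$, so its mass for the measure $d\xi/(\xi^2+\delta)$ is $\asymp1$. The half-lines to the left and right of $\xi_n$ thus have masses $\asymp1+n$ and $\asymp1+N-n$. By direct integration, the smaller of these masses is $\asymp1/\omega_n$ and their sum is $\pi/\sqrt\delta$. Therefore
\[
\delta\asymp N^{-2},\qquad\omega_n\asymp\frac1{1+\min(n,N-n)} .
\]
The $q$ steps that make up $G$ have derivatives of modulus $\asymp1$. The boundedly many remaining points of the cycle converge to the corresponding points $\hat y_m$. This proves a) and b).

By the mean value theorem,
\[
\frac{\xi_{n+2}-\xi_{n+1}}{\xi_{n+1}-\xi_n}=G_\xi(\xi_n)+O(\omega_n^2).
\]
The errors are summable, so $\prod_{l<n}G_\xi(\xi_l)\asymp\omega_n^2$, which gives $|P_m|\asymp w_m^2$. For $m=q(n_0+n)$ and $0\le n<N$, the terms $l=m,\dots,m+q-1$ of $T$ add up to $G_c(y_m,c_p)/P_{m+q}$. These $N$ numbers have the same sign and moduli $\asymp\omega_n^{-2}$. The other terms contribute $O(1)$, so $|T|\asymp p^3$. \hfill$\square$

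\medskip
The solution of $BA=h$ is $A_m=P_m\sum_{l<m}h_l/P_{l+1}$ for $1\le m\le p$, with $A_p=A_0$. By c), $\|B^{-1}\|\asymp p^3$ in the maximum norm. Moreover, the first-order coefficient of \cite{SS2} at the critical point is $A_0=-P_pT\gamma^{(1)}$, which has size $p^3|\gamma^{(1)}|$. The next theorem shows that no such growth occurs in (\ref{series}), at any order.

\paragraph*{Theorem 1}
{\itshape For either lattice, (\ref{mf}) or (\ref{fr}), there are $K,\eps_1>0$ independent of $p$ such that, for the cycles of Lemma 1,
\[
|A_m^{(n)}|+|\gamma^{(n)}|\le K\eps_1^{-n}\qquad\text{for all $m$ and $n$.}
\]
For real $|\eps|<\eps_1$, the sum of (\ref{series}) is a travelling wave of minimal period $p$.}

\paragraph*{Proof}
We first solve
\begin{equation}
x_{m+1}=\big((I+\eps L_0)f_c(x)\big)_m+\eta
\label{aux}
\end{equation}
for small complex $\eps$ and $\eta$, where $L_0=L$ for (\ref{fr}) and $L_0=-I$ for (\ref{mf}).

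\medskip\noindent i) \emph{The saddle-node persists.} Consider the following system for a number $\bar c$ and $q$-periodic sequences $\bar x$ and $\varphi$, with $\varphi_0=1$:
\begin{equation}
\bar x_{m+1}=\big((I+\eps L_0)f_{\bar c}(\bar x)\big)_m+\eta,\qquad
\varphi_{m+1}=\big((I+\eps L_0)(f'_{\bar c}(\bar x)\varphi)\big)_m .
\label{fold}
\end{equation}
At $\eps=\eta=0$, successive elimination reduces it to $G=x$, $G_x=1$. By (H1), the Jacobian $-G_cG_{xx}$ is nonzero. So (\ref{fold}) has a solution holomorphic in $(\eps,\eta)$. At the origin it equals $c_*$, $\bar y$ and a sequence $\varphi^0$ with no zero entry. Nothing in this step involves $p$.

\medskip\noindent ii) \emph{A uniformly bounded equation.} Put $x_0=0$ and
\[
x_m=\bar x_m+\varphi_m\tau_m\quad(1\le m\le p-1),\qquad c=\bar c+\delta,
\]
and extend $x$ with period $p$. For $Z=(\tau,\delta)$ and $h\in\mathbb C^p$ define
\begin{align*}
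\|Z\|&=\max_{1\le m\le p-1}\frac{|\tau_m|}{w_m}+\max_{1\le m\le p-2}\frac{|\tau_{m+1}-\tau_m|}{w_m^2}+p^2|\delta|,\\
\|h\|_*&=\max_{0\le m\le p-1}\frac{|h_m|}{w_m^2}.
\end{align*}
At $\eps=\eta=0$, the cycle of Lemma 1 is the point $Z^0$ with $\tau^0_m=(y_m-\bar y_m)/\varphi_m^0$ and $\delta^0=c_p-c_*$. Since
\[
y_{m+1}-\bar y_{m+1}=f_{c_*}'(\bar y_m)(y_m-\bar y_m)+O(w_m^2),\qquad\varphi^0_{m+1}=f'_{c_*}(\bar y_m)\varphi^0_m,
\]
we have $\|Z^0\|\lesssim1$.

Let $\Phi_m(\eps,\eta;Z)$ be the left side of (\ref{aux}) minus the right side. All the cycles lie in one compact interval. Hence $\Phi$ is holomorphic for $|\eps|,|\eta|,\|Z-Z^0\|<\rho_1$, with $\rho_1$ independent of $p$. We claim that $\|\Phi\|_*\lesssim1$ on this set.

If $m$ is within $J+1$ of $0$ or $p$, then $w_m\asymp1$ and $\Phi_m$ is bounded. Otherwise, every index $l$ that occurs in $\Phi_m$ lies in $[1,p-1]$ and satisfies $\tau_l=\tau_m+O(w_m^2)$. Thus
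\begin{align*}
x_{m+1}&=\bar x_{m+1}+\varphi_{m+1}\tau_m+O(w_m^2),\\
f_c(x_l)&=f_{\bar c}(\bar x_l)+f'_{\bar c}(\bar x_l)\varphi_l\tau_m+O(w_m^2).
\end{align*}
In $\Phi_m$, the constant terms cancel by the first equation of (\ref{fold}), and the terms in $\tau_m$ cancel by the second. This proves the claim.

\medskip\noindent iii) \emph{A uniformly bounded inverse.} Let $\Lambda=\partial_Z\Phi(0,0;Z^0)$. The equation $\Lambda(v,\gamma)=h$ is (\ref{matrix}) with $A_m=\varphi^0_mv_m$. Suppose $\|h\|_*\le1$. By (\ref{inverse}) and Lemma 1, $|\gamma|\lesssim p/p^3$. Every term in the two sums for $A_m$ is then $O(1)$, and the shorter sum gives $|A_m|\lesssim w_m$. Also
\[
\varphi^0_{m+1}(v_{m+1}-v_m)=\big(f'_{c_p}(y_m)-f'_{c_*}(\bar y_m)\big)A_m+h_m+b_m\gamma=O(w_m^2).
\]
So $\|\Lambda^{-1}\|\lesssim1$.

\medskip\noindent iv) \emph{Conclusion.} Cauchy's estimates do not depend on the dimension. By ii), on the set of half the radius they give
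\[
\|\Phi(\eps,\eta;Z^0)\|_*\lesssim|\eps|+|\eta|,\qquad
\|\partial_Z\Phi-\Lambda\|\lesssim|\eps|+|\eta|+\|Z-Z^0\| .
\]
Therefore $Z\mapsto Z-\Lambda^{-1}\Phi$ contracts a ball of fixed radius about $Z^0$, for $(\eps,\eta)$ in a fixed bidisc. Its fixed point is holomorphic in $(\eps,\eta)$, and $\|Z-Z^0\|\lesssim|\eps|+|\eta|$.

For (\ref{fr}) take $\eta=0$. For (\ref{mf}) we must solve $\eta=\eps\langle f_c(x)\rangle$. The average is a uniformly bounded holomorphic function of $(\eps,\eta)$, so a second contraction gives a holomorphic $\eta(\eps)=O(\eps)$ on a fixed disc.

In both cases $x$ and $c$ solve (\ref{profile}), and they are holomorphic and uniformly bounded on a fixed disc. Their Taylor coefficients obey (\ref{matrix}). They are thus the real numbers given by (\ref{inverse}), and Cauchy's estimates bound them. Finally, $x_0=0$ while $|x_m|\gtrsim1$ for $1\le m\le p-1$, so the minimal period is $p$. \hfill$\square$

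\medskip
From now on $\eps$ is small and positive. Negative $\eps$ in (\ref{fr}) is covered by changing the signs of the $a_r$. Put $d_m=f_c'(x_m)$. We have $d_0=0$, and the proof above gives
\begin{equation}
|d_m|\asymp1,\qquad d_m=f'_{\bar c}(\bar x_m)+O(w_m)=f'_{c_*}(\bar y_m)+O(w_m+\eps)
\label{dm}
\end{equation}
for $1\le m\le p-1$. It also gives $x_{m+q}-x_m=(\varphi_m/\varphi_m^0)(y_{m+q}-y_m)+O(\eps w_m^2)$, whence
\begin{equation}
|x_{m+q}-x_m|\asymp w_m^2\qquad(m_0\le m\le p-m_0).
\label{drift}
\end{equation}

We call a wave \emph{stable} if every solution that starts close enough to it in the supremum norm approaches it exponentially in that norm. Stability on $\Z^D$ implies stability on every finite periodic lattice that carries the wave. We call a wave \emph{unstable} if the linearized lattice has a solution that is bounded in space and grows exponentially in time.

For (\ref{fr}) we use the Bloch reduction, as in \cite{GA}. A perturbation $e^{\ii k\cdot i}v_{n+s\cdot i}(n)$, with $v(n)$ of period $p$, evolves in the linearized lattice by $v(n+1)=W(k)v(n)$, where
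\[
(W(k)v)_{m+1}=d_mv_m+\eps\sum_ra_r\big(e^{\ii k\cdot r}d_{m+j_r}v_{m+j_r}-d_mv_m\big).
\]
If some $W(k)$, with $k$ real, has an eigenvalue of modulus greater than $1$, the wave is unstable.

If all these matrices have spectral radius less than $1$, the wave is stable. Indeed, by compactness $\|W(k)^n\|$ decays exponentially, uniformly in $k$. By Fourier inversion, so does the fundamental solution of the linearized lattice. It is supported on $O(n^D)$ sites, so the linearized evolution decays exponentially on $\ell^\infty$. The time-$p$ map is $C^1$ on $\ell^\infty$, and nonlinear stability follows.

To state the criterion, let $g$ be a sequence of nonzero numbers. Put $\Pi_{m,0}(g)=1$ and
\[
\Pi_{m,j}(g)=g_{m+1}\cdots g_{m+j}\quad(j>0),\qquad\Pi_{m,j}(g)=(g_{m+j+1}\cdots g_m)^{-1}\quad(j<0).
\]
Define
\begin{gather*}
C_j=\frac1q\sum_{m=0}^{q-1}\Pi_{m,j}\big(f'_{c_*}(\bar y)\big),\\
\Gamma(k)=\sum_{r\in R}a_rC_{s\cdot r}(1-\cos k\cdot r),\qquad\Theta(k)=\sum_{r\in R}(1-\cos k\cdot r).
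\end{gather*}
Since the cycle $\bar y$ has multiplier $1$, we have $C_j=1$ whenever $q$ divides $j$.

Let $\tilde d$ be the $p$-periodic sequence obtained from $d$ by replacing $d_0=0$ with $1$.

\paragraph*{Lemma 2}
{\itshape For $t=(t_r)_{r\in R}$ with $|\operatorname{Im}t_r|\le1$, the equation
\begin{equation}
\sigma_{m+1}=\tilde d_{m+1}\Big[\sigma_m+\eps\sum_ra_r\big(e^{\ii t_r}\sigma_{m+j_r}-\sigma_m\big)\Big]
\label{sigma}
\end{equation}
has a solution with $\sigma_0=1$ and $\sigma_m=\mu_m\tilde d_m\sigma_{m-1}$, where $\mu_m=1+O(\eps)$ is $p$-periodic in $m$ and holomorphic in $t$. Its multiplier $M(t)=\sigma_{m+p}/\sigma_m$ satisfies $\log|M|=O(1+\eps p)$. If $t_r=k\cdot r$ with $k$ real, then
\begin{equation}
\log|M|=-\eps p\,\Gamma(k)+O(1)+O\big(\eps\,\Theta(k)(\log p+\eps p)\big).
\label{M}
\end{equation}}

\paragraph*{Proof}
The equation for $\mu$ is $\mu=\mathcal F\mu$, where
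\[
(\mathcal F\mu)_{m+1}=1+\eps\sum_ra_r\big(e^{\ii t_r}\Pi_{m,j_r}(\mu\tilde d)-1\big).
\]
On the set $\max_m|\mu_m-1|\le1/2$ we have $\mathcal F\mu=1+O(\eps)$. The Jacobian of $\mathcal F$ is cyclically banded with entries $O(\eps)$, so $\mathcal F$ is a contraction in both the $\ell^\infty$ and the $\ell^1$ norm. This gives $\mu$.

We next show that $|M(0)|\asymp1$. Let
\[
\sigma^*_m=f_c(x_{m+q})-f_c(x_m)=d^*_m(x_{m+q}-x_m).
\]
By (\ref{drift}), after enlarging $m_0$, we have $d_m^*=d_m+O(w_m^2)$, $|d_m^*|\asymp1$ and $|\sigma_m^*|\asymp w_m^2$ for $m_0\le m\le p-m_0$. Subtracting (\ref{profile}) at $m$ from (\ref{profile}) at $m+q$ shows that $\sigma^*$ solves (\ref{sigma}) with $t=0$ and with $d^*$ in place of $\tilde d$.

Put $\mu^*_m=\sigma^*_m/(d^*_m\sigma^*_{m-1})$ for $m_0+J<m<p-m_0-J$, and $\mu^*_m=1$ on the rest of the period. Then $\mu_m^*=1+O(\eps)$ for all $m$, and $(\mu^*-\mathcal F\mu^*)_m=O(\eps w_m^2)$ for all but boundedly many $m$. The $\ell^1$ contraction gives $\sum|\mu_m-\mu^*_m|\lesssim\eps$. Hence $|M(0)|$ is comparable to the product of the $|\mu_m^*d_m^*|$ over the above range. That product telescopes to a quotient of two values of $|\sigma^*|$, both $\asymp1$. So $|M(0)|\asymp1$, and $\log|M(t)|=O(1+\eps p)$ follows.

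It remains to prove (\ref{M}). Write
\[
\log\mu_{m+1}=\eps\sum_ra_r\big(e^{\ii t_r}\Pi_{m,j_r}(\tilde d)-1\big)+E_m(t).
\]
The remainder is $O(\eps^2)$ on the strip, so its second derivatives at real $t$ are $O(\eps^2)$. For real $t$, uniqueness of $\mu$ gives $E_m(-t)=\overline{E_m(t)}$, so $\operatorname{Re}E_m$ is even. Reducing each $t_r=k\cdot r$ to $[-\pi,\pi]$, we obtain
\[
\operatorname{Re}\big(E_m(t)-E_m(0)\big)=O(\eps^2|t|^2)=O(\eps^2\Theta(k)).
\]
By (\ref{dm}), the sum of $\Pi_{m,j_r}(\tilde d)$ over a period is $pC_{j_r}+O(\log p+\eps p)$. Summing $\log|\mu_m(t)|-\log|\mu_m(0)|$ over a period now gives (\ref{M}). \hfill$\square$

\paragraph*{Theorem 2}
{\itshape There are $\eps_0>0$ and $p_0$ such that the waves of Theorem 1 have the following properties for every $0<\eps\le\eps_0$.
\begin{enumerate}
\item[i)] In (\ref{fr}), if $\Gamma\ge\gamma_0\Theta$ for some constant $\gamma_0>0$, the wave is stable for all $p\ge p_0$.
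\item[ii)] In (\ref{fr}), if $\Gamma$ takes a negative value and $s\cdot r=-1$ for some $r\in R$, the wave is unstable for all $p$ beyond a bound depending on $\eps$.
\item[iii)] In (\ref{mf}), the wave is unstable for all $p$ beyond a bound depending on $\eps$.
\end{enumerate}}

\paragraph*{Proof}
For i) and ii), consider two-sided sequences that satisfy
\begin{equation}
v_{m+1}=d_mv_m+\eps\sum_ra_r\big(e^{\ii t_r}d_{m+j_r}v_{m+j_r}-d_mv_m\big),\qquad v_{m+p}=\Omega v_m .
\label{floquet}
\end{equation}
Put $u_m=d_mv_m/\sigma_m$, $\Delta_m=u_{m+1}-u_m$ and $\zeta=\Omega/M(t)$. Then
\begin{equation}
u_0=0,\qquad u_{m+p}=\zeta u_m .
\label{bc}
\end{equation}
Multiply (\ref{floquet}) by $d_{m+1}$ and subtract $u_m$ times (\ref{sigma}). For $m\not\equiv-1\pmod p$ this gives
\begin{equation}
\Delta_m=\eps\sum_r\kappa_{m,r}(u_{m+j_r}-u_m),\qquad
\kappa_{m,r}=\frac{a_re^{\ii t_r}\Pi_{m,j_r}(\mu\tilde d)}{\mu_{m+1}}=O(1).
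\label{incr}
\end{equation}
Conversely, a solution $u$ of (\ref{bc}) and (\ref{incr}) gives a solution $v$ of (\ref{floquet}): put $\sigma u$ in place of $dv$ on the right side. Under this correspondence $v=0$ if and only if $u=0$. Note that $u_{m+j_r}-u_m$ is, up to sign, a sum of at most $J$ increments $\Delta_l$ with $|l-m|\le J$.

\medskip\noindent i) Suppose that $W(k)$ has an eigenvalue $e^{\ii\theta}$ with $\theta$ real. Multiplying the $m$-th entry of the eigenvector by $e^{\ii m\theta}$ gives a nonzero solution of (\ref{floquet}) with $t_r=(k-\theta s)\cdot r$ and $|\Omega|=1$.

For $p_0$ large and $\eps_0$ small, the first term of (\ref{M}) dominates the last. Hence $|\zeta|^{-1}=|M|\lesssim1$. Also $\beta=|\zeta|^{1/p}\asymp1$, because $|\mu_m\tilde d_m|\asymp1$. The sequence $\beta^{p-1-m}|\Delta_m|$ has period $p$, so (\ref{incr}) yields
\[
S:=\sum_{m=0}^{p-2}\beta^{p-1-m}|\Delta_m|\lesssim\eps\,(S+|\Delta_{p-1}|).
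\]
On the other hand, $u_0=u_p=0$ implies
\[
|\Delta_{p-1}|\le\sum_{m=0}^{p-2}|\Delta_m|\le\max(1,|\zeta|^{-1})\,S\lesssim S .
\]
Thus $S\lesssim\eps S$. For $\eps_0$ small this forces $u=0$, a contradiction.

So no $W(k)$ has an eigenvalue on the unit circle for $0<\eps\le\eps_0$. The matrix $W(k)$ is continuous in $\eps$, and it is nilpotent at $\eps=0$. Its spectral radius therefore stays below $1$.

\medskip\noindent ii) Fix a closed ball $U$ on which $\Gamma<0$, and define
\[
\chi(t)=\sum_{r:\,j_r<0}a_re^{\ii t_r}\sum_{m=0}^{|j_r|-1}\Pi_{m,j_r}(\tilde d).
\]
At $t_r=k\cdot r$, this is a trigonometric polynomial in $k$ with frequencies in $R$ and bounded coefficients. For an $r$ with $j_r=-1$, the coefficient is exactly $a_r$. The maximum over $U$ is a norm on this finite-dimensional space of polynomials, so there is a $k\in U$ with $|\chi|\asymp1$. Put $t_r=k\cdot r+\ii\ell j_r$ for $0\le\ell\le\ell_0$. If $\ell_0$ is a small constant, independent of $p$ and $\eps$, then $|\chi|\asymp1$ along this path.

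Let $|\zeta-\eps\chi|\le\eps|\chi|/2$, and take $p$ so large that $\beta=|\zeta|^{1/p}\in[1/2,1]$. Prescribe $\Delta_{-1}=1$ and $\Delta_{m+p}=\zeta\Delta_m$. Then (\ref{incr}) is an inhomogeneous linear fixed-point equation for $\Delta_0,\dots,\Delta_{p-2}$. In the norm $\sum_m\beta^{-1-m}|\Delta_m|$, which dominates the $\ell^1$ norm, both its linear part and its source term are $O(\eps)$. Its solution is therefore holomorphic in $\zeta$, and differs from the source by $O(\eps^2)$.

The part of the source due to $\Delta_{-1}$ has sum
\[
-\eps\sum_{r:\,j_r<0}\ \sum_{m=0}^{|j_r|-1}\kappa_{m,r}=-\eps\chi+O(\eps^2).
\]
The part due to $\Delta_{p-1}=\zeta$ has sum $O(\eps^2)$. Consequently
\[
\sum_{m=0}^{p-1}\Delta_m=\zeta-\eps\chi+O(\eps^2).
\]
By Rouch\'e's theorem this function has exactly one zero $\zeta(\ell)$ in the disc, and the zero is continuous in $\ell$. At that zero, the sequence $u$ with $u_0=0$ and increments $\Delta_m$ satisfies (\ref{bc}) and (\ref{incr}). So (\ref{floquet}) has a nonzero solution with $\Omega(\ell)=\zeta(\ell)M(t)$, where $|\zeta(\ell)|\asymp\eps$.

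By Lemma 2, for $\eps$ small and $p$ large, $\log|\Omega(0)|>0$ and $\log|\Omega(\ell_0)|<p\ell_0$. Hence $|\Omega(\ell)|=e^{p\ell}$ for some $\ell>0$. Choose $\lambda=e^{\ell+\ii\theta}$ with $\lambda^p=\Omega(\ell)$. Then $\lambda^{-m}v_m$ has period $p$ and is an eigenvector of $W(k+\theta s)$. Its eigenvalue is $\lambda$, and $|\lambda|>1$.

\medskip\noindent iii) Let $(Qv)_{m+1}=(1-\eps)d_mv_m$ and $\nu=\eps/(1-\eps)$. In the frame of the wave, the linearized lattice is $Wv=Qv+\nu\langle Qv\rangle\mathbf 1$. Since $Q$ is nilpotent, the determinant formula for a rank-one perturbation gives
\[
\det(I-zW)=1-\nu\sum_{j\ge1}\langle Q^j\mathbf 1\rangle z^j .
\]
Here $\langle Q^j\mathbf 1\rangle$ is the average of the products of $j$ consecutive numbers $(1-\eps)d_m$.

Fix $\eps$. From any sequence of periods tending to infinity, extract a subsequence along which $\eta$ converges, and with it $\bar x$ and $\bar c$. By (\ref{fold}), the product of $q$ consecutive numbers $(1-\eps)f'_{\bar c}(\bar x_m)$ is $1$. By (\ref{dm}), $\langle Q^j\mathbf 1\rangle$ is therefore bounded by a fixed polynomial in $j$. It converges to a $q$-periodic sequence $\bar C_j$ with $\bar C_q=1$. So the determinants converge, locally uniformly in $|z|<1$, to
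\[
\frac{1-z^q-\nu\sum_{j=1}^q\bar C_jz^j}{1-z^q}.
\]
The numerator has constant term $1$ and leading coefficient $-1/(1-\eps)$, so it has a root in $|z|<1$. By Hurwitz's theorem, $W$ has an eigenvalue of modulus greater than $1$ for all large $p$ in the subsequence. The original sequence was arbitrary, and iii) follows. \hfill$\square$

\paragraph*{Remark.}
The second hypothesis of ii) cannot simply be dropped. For the one-way coupling $R=\{1\}$ with $s=1$, equations (\ref{bc}) and (\ref{incr}) force $u=0$. The waves are then stable whatever the sign of $\Gamma$.

\medskip
We now turn to the quadratic family. Affine changes of the variable commute with the coupling, so the result applies equally to the logistic form of the map.

\paragraph*{Theorem 3}
{\itshape Let $f_c(x)=x^2+c$ in (\ref{fr}), and consider either of these cases:
\begin{enumerate}
\item[a)] nearest-neighbour diffusion, $s=1$, and $\eps$ of either sign;
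\item[b)] any dimension, any finite set of weights $a_r>0$, any $s\in3\Z^D$, and $\eps>0$.
\end{enumerate}
There is an $\eps_0>0$ such that, for every such $\eps$ with $|\eps|\le\eps_0$ and every $p\ge1$, the lattice has a stable travelling wave of minimal period $p$ for all $c$ in a nonempty open interval.}

\paragraph*{Proof}
We use three classical facts about $x^2+c$.
\begin{enumerate}
\item[(F1)] There is at most one non-repelling cycle. If it has minimal period $q$ and multiplier $1$, then (H1) holds, and the orbit of $0$ converges to the cycle without meeting it \cite{DH,BT}.
\item[(F2)] A real superstable $q$-cycle can be continued along real parameters, as a real $q$-periodic orbit, so that the derivative of $f_c^q$ on it runs from $0$ to $1$ \cite{DH}.
\item[(F3)] There are real superstable cycles of every minimal period \cite{MT}.
\end{enumerate}

\noindent i) \emph{Two saddle-nodes.} Write $\bar d_m=2\bar y_m$, so that
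\[
q\,(C_1+C_{-1})=\sum_{m=0}^{q-1}\big(\bar d_m+1/\bar d_m\big).
\]
At $c_*=-7/4$ there is a $3$-cycle whose $\bar d_m$ are the roots of $d^3+d^2-9d-1$. Its multiplier is $1$, the signs of $(\bar y_0,\bar y_1,\bar y_2)$ are $(-,-,+)$, and
\[
C_1+C_{-1}=-10/3<0\qquad(q=3).
\]

The function $f_c^5(0)$ changes sign on $[-1.9,-1.8]$. Throughout this interval the first four iterates of $0$ have signs $-,+,+,-$. Continue the resulting superstable cycle by (F2) until its multiplier is $1$. No point vanishes while the multiplier is positive. We thus reach a $5$-cycle for which $(\bar y_0,\dots,\bar y_4)$ has signs $(+,-,+,+,-)$.

Its parameter satisfies $-2\le c_*<-5/4$ by (F1), because a cycle of period $1$ or $2$ is non-repelling for $-5/4\le c\le1/4$. In particular $|\bar d_m|\le4$. The points $\bar y_1,\bar y_2,\bar y_4$ have positive images, so $|\bar d_1|,|\bar d_2|,|\bar d_4|>\sqrt5$. Hence $\bar d_0\bar d_3<5^{-3/2}$, and
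\[
1/\bar d_0+1/\bar d_3>2\cdot5^{3/4}>13/2 .
\]
In the sum of the $\bar d_m+1/\bar d_m$, the term $m=2$ exceeds $2$, and the terms $m=1,4$ are each at least $-17/4$. Therefore
\[
C_1+C_{-1}>0\qquad(q=5).
\]

\noindent ii) \emph{Both satisfy (H2) for every $p_*$.} Let $\psi_\pm(y)=\pm\sqrt{y-c_*}$. From the signs of the cycles we get the following chains, for $q=3$ and $q=5$ respectively, in which each interval is mapped into the next:
\begin{gather*}
[\bar y_1,0]\xrightarrow{\psi_-}[\bar y_1,\bar y_0]\xrightarrow{\psi_+}(0,\bar y_2]\xrightarrow{\psi_-}[\bar y_1,0),\\
[\bar y_1,0]\xrightarrow{\psi_+}[\bar y_0,\bar y_2]\xrightarrow{\psi_-}[\bar y_1,\bar y_4]\xrightarrow{\psi_+}[\bar y_0,\bar y_3]\xrightarrow{\psi_+}(0,\bar y_2]\xrightarrow{\psi_-}[\bar y_1,0).
\end{gather*}
In each case the composition $g$ is an increasing inverse branch of $f_{c_*}^q$, with $g(\bar y_1)=\bar y_1$, $g'(\bar y_1)=1$ and $g(0)<0$. For $a\ne b$,
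\[
g'(a)\,g'(b)>\Big(\frac{g(b)-g(a)}{b-a}\Big)^2 .
\]
Indeed, for $\psi_\pm$ this is the inequality between the arithmetic and geometric means, and it is preserved by composition.

So any fixed point of $g$ other than $\bar y_1$ has $g'>1$. But the largest fixed point has $g'\le1$, since $g(y)<y$ to its right. Hence $\bar y_1$ is the only fixed point, and $g^n(y)\to\bar y_1$ for all $y\in[\bar y_1,0]$.

The branch $\psi_-$ maps $[\bar y_1,0]$ into itself, because $\bar y_2>0$. Starting at $0$, apply $\psi_-$ a number $l$ of times, and then repeat the branches of $g$ forever. This backward orbit converges to the cycle, and its phase takes every value modulo $q$ as $l$ varies. By (F1), the forward orbit of $0$ also converges to the cycle, and $0$ is neither periodic nor preperiodic. So the two-sided orbit avoids the cycle and contains $0$ only once. After relabelling the cycle if necessary, (H2) holds for every $p_*$.

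\medskip\noindent iii) \emph{Large periods.} In case a),
\[
\Gamma=\tfrac14(C_1+C_{-1})\,\Theta .
\]
For $\eps>0$ use the $5$-cycle. For $\eps<0$ change the signs of $\eps$ and $a_{\pm1}$, and use the $3$-cycle. In case b) use the $3$-cycle: all the $C_{s\cdot r}$ equal $1$, so $\Gamma\ge(\min a_r)\Theta$. In each case part i) of Theorem 2 applies to all $q$ residue classes. It gives stable waves of every period $p\ge p_0$, in one range of couplings.

\medskip\noindent iv) \emph{Small periods and nearby parameters.} For each $p<p_0$ take a cycle from (F3). Its matrix $B$ is invertible, so the wave persists for small $\eps$. It is stable because every $W(k)$ is nilpotent at $\eps=0$. Only finitely many periods are involved, so it suffices to reduce $\eps_0$.

Finally, for all the waves obtained, $1$ is not an eigenvalue of $W(0)$. The solution of (\ref{profile}) therefore persists under small changes of $c$, and the spectral radii of the $W(k)$ remain below $1$. \hfill$\square$

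\paragraph*{Remark.}
Take nearest-neighbour diffusion with $s=1$ and a small $\eps>0$. By Theorem 2, the long waves near the period-$3$ saddle-node are unstable, while those near the above period-$5$ saddle-node are stable. At $\eps=0$ both families are superstable.

\section*{Conclusions and discussion}

The first-order solution of \cite{SS1,SS2} is available for any period, but its range of validity depends on that period. For cycles that linger near a saddle-node, replacing one column of the generalized circulant matrix removes this dependence. The same explicit inverse then produces all orders, and the series converges in a fixed disc. For the logistic lattice with nearest-neighbour diffusion, one range of couplings supports stable waves of the type considered in \cite{SS2}, of all periods.

It was observed in \cite{SS2} that the matrix does not depend on the form of the coupling. This remains true at all orders. Stability does depend on that form, as Theorem 2 shows.

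Some of the ideas used here have precedents. The displacement of periodic windows with the coupling is known in the mean-field lattice \cite{SK}. For partial differential equations, the spectrum of long wave trains has been studied through their homoclinic limit \cite{SaSc}, and Riccati transformations have been used to factor periodic eigenvalue problems \cite{RDR}. Lemma 2 is a discrete construction of the latter kind. The uniformity in the period comes from the weighted norms of Theorem 1 and from the bounded error in (\ref{M}).

The results have limits. They require an analytic family, and Theorems 1 and 2 concern the cycles of Lemma 1 rather than all cycles. The threshold $\eps_0$ is not computed. The parameter intervals, basins and decay rates depend on $p$. Theorem 2 does not decide the borderline case in which $\Gamma$ is nonnegative but not bounded below by a positive multiple of $\Theta$.

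\begin{thebibliography}{99}

\bibitem{Kaneko} K. Kaneko (ed.), \emph{Theory and Applications of Coupled Map Lattices}, Wiley, 1993.

\bibitem{KanekoTW} K. Kaneko, Chaotic traveling waves in a coupled map lattice, Physica D 68 (1993).

\bibitem{SS1} M. D. Sotelo Herrera, J. San Mart\'{\i}n, An analytical study in coupled map lattices of synchronized states and travelling waves, and of their period-doubling cascades, Chaos Solitons Fractals (2009); arXiv:0802.1700.

\bibitem{SS2} M. D. Sotelo Herrera, J. San Mart\'{\i}n, Generalized circulant matrix in Coupled Map Lattices, arXiv preprint, March 2009.

\bibitem{SS3} M. D. Sotelo Herrera, J. San Mart\'{\i}n, Analytical periodic solutions of weakly coupled map lattices using recurrence relations, arXiv:0903.3557.

\bibitem{SS4} M. D. Sotelo Herrera, J. San Mart\'{\i}n, Travelling waves associated with saddle-node bifurcation in weakly coupled CML, Phys. Lett. A 374 (2010).

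\bibitem{SSP} M. D. Sotelo Herrera, J. San Mart\'{\i}n, M. A. Porter, Heterogeneous, weakly coupled map lattices, arXiv:1408.0303.

\bibitem{MS} R. S. MacKay, J.-A. Sepulchre, Multistability in networks of weakly coupled bistable units, Physica D 82 (1995).

\bibitem{AF} V. Afraimovich, B. Fernandez, Topological properties of linearly coupled expanding map lattices, Nonlinearity 13 (2000).

\bibitem{SK} T. Shimada, K. Kikuchi, Periodicity manifestations in the turbulent regime of the globally coupled map lattice, Phys. Rev. E 62 (2000); arXiv:nlin/0006038.

\bibitem{WK} F. H. Willeboordse, K. Kaneko, Pattern dynamics of a coupled map lattice for open flow, Physica D 86 (1995).

\bibitem{PM} Y. Pomeau, P. Manneville, Intermittent transition to turbulence in dissipative dynamical systems, Comm. Math. Phys. 74 (1980).

\bibitem{GA} P. M. Gade, R. E. Amritkar, Spatially periodic orbits in coupled-map lattices, Phys. Rev. E 47 (1993).

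\bibitem{DH} A. Douady, J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes I, II}, Publ. Math. Orsay, 1984--1985.

\bibitem{BT} X. Buff, Tan Lei, The quadratic dynatomic curves are smooth and irreducible, in \emph{Frontiers in Complex Dynamics}, Princeton University Press, 2014.

\bibitem{MT} J. Milnor, W. Thurston, On iterated maps of the interval, in Lecture Notes in Math. 1342, Springer, 1988.

\bibitem{SaSc} B. Sandstede, A. Scheel, On the stability of periodic travelling waves with large spatial period, J. Differential Equations 172 (2001).

\bibitem{RDR} B. de Rijk, A. Doelman, J. Rademacher, Spectra and stability of spatially periodic pulse patterns: Evans function factorization via Riccati transformation, arXiv:1502.01503.

\end{thebibliography}

\end{document}
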